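\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage[shortlabels]{enumitem}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cU}{\mathcal U}
\newcommand{\cX}{\mathcal X}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\dom}[1]{\mathscr D(#1)}
\newcommand{\one}{\mathbf 1}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ip}[2]{\langle #1\,|\,#2\rangle}
\DeclareMathOperator{\supp}{supp}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

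\title{A Short Proof of the Ergodic Decomposition\\
of Dirichlet Forms via a Single Resolvent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Dello Schiavo's theorem that a quasi-regular Dirichlet
form is a direct integral of irreducible quasi-regular Dirichlet forms, in a
projectively unique way. The components are read off from one bounded operator,
and their irreducibility follows from the Hahn--Banach Theorem. Finite and
$\sigma$-finite measures are treated together, and neither locality nor a carr\'e
du champ operator is needed. Strong locality and regularity, when present, pass
to the components.
\end{abstract}

\noindent\emph{MSC:} 37A30; secondary 31C25, 60J35.\\
\emph{Keywords:} Dirichlet forms, ergodic decomposition, direct integral, resolvent.

\section{Introduction}

Let $(X,\tau)$ be a metrizable Luzin space with Borel $\sigma$-algebra $\cX$, let
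$\mu\neq0$ be a Radon measure on it, and let $(E,\dom E)$ be a symmetric Dirichlet
form on $L^2(\mu)$ with generator $L$. Put $G:=(1-L)^{-1}$. Recall that
\begin{itemize}
\item a set $A\in\cX$ is \emph{$E$-invariant} if multiplication by $\one_A$
commutes with $G$, or equivalently with the semigroup $e^{tL}$;
\item $E$ is \emph{irreducible} if each $E$-invariant set is negligible or
conegligible.
\end{itemize}
An invariant set splits $E$ into a direct sum of two forms, but repeated splitting
need never reach an irreducible one. For the form
$\int_{\R^2}|\partial_1u|^2\dd x$, for instance, the irreducible pieces live on
the horizontal lines, all of which are negligible. One has therefore to
disintegrate the measure along with the form.

L.~Dello Schiavo \cite{DS} obtained such an \emph{ergodic decomposition} for
quasi-regular forms in two cases: when $\mu$ is a probability measure, and when
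$E$ is strongly local and has a carr\'e du champ operator. He first decomposes the
semigroup of a regular form on a probability space, and then reaches quasi-regular
forms through quasi-homeomorphisms \cite{CMR}. For infinite $\mu$ he applies a
Girsanov-type transformation \cite{Ebe} to $E$ and undoes it on each component.
This in turn requires decomposing the carr\'e du champ over a direct integral of
Banach spaces.

We give a direct argument which needs none of these reductions. It rests on three
observations.
\begin{itemize}
\item For every $u\in L^2(\mu)$ one has $E(u)=\sum_{n\geq1}\ip{u}{(1-G)^nu}$, a
series of non-negative terms. Hence a decomposition of the single operator $G$
decomposes the form and its domain.
\item A bounded function commutes with $G$ exactly when it annihilates all the
integrable functions $f\,Gg-g\,Gf$. By duality, irreducibility becomes a statement
about approximation in $L^1$.
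\item Statements about approximation pass to almost every fibre, along a
subsequence. This gives irreducibility, and also quasi-regularity, since nests are
defined by an approximation property.
\end{itemize}
The result is the following statement, which covers both cases treated in
\cite{DS}.

\begin{theorem*}
Let $(X,\tau,\cX,\mu)$ be as above, and let $(E,\dom E)$ be any quasi-regular
Dirichlet form on $L^2(\mu)$. Then there are
\begin{enumerate}[$(i)$]
\item a standard Borel space $(Z,\cZ)$, a finite measure $\nu$ on it, and a Borel
map $s\colon X\to Z$;
\item measures $\mu_\zeta$ on $X$ such that $\zeta\mapsto\mu_\zeta A$ is measurable
and $\mu A=\int_Z\mu_\zeta A\dd\nu(\zeta)$ for all $A\in\cX$; outside a
$\nu$-negligible set of indices, $\mu_\zeta$ is Radon and concentrated on
$s^{-1}(\zeta)$, so that these measures are pairwise singular;
\item irreducible Dirichlet forms $(E_\zeta,\dom{E_\zeta})$ on $L^2(\mu_\zeta)$,
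quasi-regular for the topology $\tau$;
\end{enumerate}
for which
\[
L^2(\mu)=\int_Z^\oplus L^2(\mu_\zeta)\dd\nu(\zeta)
\qquad\text{and}\qquad
E=\int_Z^\oplus E_\zeta\dd\nu(\zeta).
\]
If $E$ is strongly local, local, or regular, then $\nu$-almost every $E_\zeta$ has
the same property. The decomposition is essentially projectively unique. It is
essentially unique if $\mu$ is finite and the $\mu_\zeta$ are normalized to be
probability measures.
\end{theorem*}

Uniqueness is made precise in Theorem~\ref{t:unique}. Strong locality is meant in
the sense which is invariant under quasi-homeomorphisms
(Definition~\ref{d:local}). In \cite[\S2.4]{DS} it is worded in terms of
$\tau$-neighbourhoods. The two notions agree for regular forms, which is the
setting of the proof in \cite[\S3.3]{DS}. For quasi-regular forms the wording by
neighbourhoods does not exclude killing. If it is taken literally as the
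hypothesis, all the other conclusions still hold and the components are local
(Proposition~\ref{p:nbhd}), but the assertion that they are strongly local is
false (Example~\ref{e:killing}).

\paragraph{Plan of the work}
Definitions and two elementary lemmas are collected in \S\ref{s:dirint}. We
construct the measures in \S\ref{ss:algebra} and the forms in
\S\ref{ss:measurable}, with no reference to a topology. Topological properties are
checked in \S\ref{ss:qr} and uniqueness in \S\ref{ss:unique}. The Appendix compares
the two notions of strong locality and is not used in the proof.

\paragraph{Bibliographical note}
No result of \cite{DS} is used. We do follow its plan of disintegrating over the
invariant sets, and its device, taken there from \cite{Buf}, of passing to an
equivalent finite measure. Here only the measure is changed, never the form. The
construction of the operators $G_\zeta$ is the usual one in von Neumann's reduction
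theory \cite[\S II.2.5]{Dix}. The irreducibility argument is modelled on the
classical proof of the mean ergodic theorem by density of coboundaries, see
\cite[Ch.~2]{Kre}. Lemma~\ref{l:trunc} is not new: its first part is a case of
Ancona's theorem \cite{Anc}, and its second is a variant of the locality criteria
in \cite[\S I.5]{BH} and \cite{Schm}. Uniqueness up to an isomorphism of the index
space is due to Dello Schiavo and Wirth \cite{DSW}; we include a proof. For other
decompositions, see \cite{AKR} for forms on linear spaces and \cite{Kuw} for
processes with absolutely continuous transition probabilities.

\section{Direct Integrals}\label{s:dirint}

Throughout, $(X,\cX)$ is a standard Borel space and $\mu\neq0$ is $\sigma$-finite.
Whenever a topology is mentioned, it is metrizable and Luzin, with Borel
$\sigma$-algebra $\cX$. Such a space is second countable and standard Borel, and
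each finite Borel measure on it is inner regular with respect to compact sets
\cite[Ch.~II]{Schw}. Thus a Borel measure on it is Radon if and only if it is
locally finite, and it is then $\sigma$-finite. Hilbert spaces are real and
separable. Elements of $L^p(\mu)$ are always represented by Borel functions.

\subsection{Quadratic forms}

By a \emph{closed form} on a Hilbert space $H$ we mean a closed, densely defined,
non-negative symmetric bilinear form $(E,\dom E)$. We put $E(u):=E(u,u)$ on
$\dom E$ and $E(u):=\infty$ elsewhere; this functional is lower semicontinuous on
$H$. We write $\dom E_1$ for $\dom E$ with the scalar product
$E_1:=E+\ip\cdot\cdot$. The \emph{resolvent} $G=(1-L)^{-1}\colon H\to\dom E$ is
characterized by
\begin{equation}\label{eq:G}
E_1(Gf,v)=\ip fv,\qquad f\in H,\ v\in\dom E.
\end{equation}
By \eqref{eq:G}, $G$ maps total subsets of $H$ to total subsets of $\dom E_1$. In
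particular $\dom E_1$ is separable.

Closed forms correspond bijectively to non-negative self-adjoint operators $-L$
\cite[Thm.~1.3.1]{FOT}. Hence, by the spectral theorem, every injective
self-adjoint operator $G$ with $0\leq G\leq1$ is the resolvent of exactly one
closed form. Since $\lambda=\sum_{n\geq1}\big(1-\frac1{1+\lambda}\big)^n$ for
$\lambda\geq0$, the spectral theorem also gives
\begin{equation}\label{eq:series}
E(u)=\sum_{n\geq1}\ip u{(1-G)^nu}\in[0,\infty],\qquad u\in H.
\end{equation}

\subsection{Dirichlet forms}

A closed form on $L^2(\mu)$ is a \emph{Dirichlet form} if $E(u^+\wedge1)\leq E(u)$
for all $u$. In this case $E(\Phi\circ u)\leq E(u)$ for every $1$-Lipschitz
$\Phi\colon\R\to\R$ with $\Phi(0)=0$ \cite[Thm.~1.4.1]{FOT}.

An \emph{$E$-nest} is an increasing sequence of closed sets $F_k$ such that the
elements of $\dom E$ vanishing a.e.\ outside some $F_k$ are dense in $\dom E_1$. A
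set is \emph{exceptional} if it is disjoint from all members of some nest. A
function is \emph{quasi-continuous} if its restrictions to all members of some nest
are continuous. As in \cite{MR}, the form is \emph{quasi-regular} if there exist
\begin{enumerate}[label=(\textsc{qr}\arabic*),leftmargin=*]
\item a nest of compact sets;
\item a dense subset of $\dom E_1$ whose elements have quasi-continuous versions;
\item a sequence of quasi-continuous functions in $\dom E$ which separates the
points outside an exceptional set.
\end{enumerate}
It is \emph{regular} if $X$ is locally compact and $\dom E\cap C_0(X)$ is dense in
both $\dom E_1$ and $C_0(X)$. Measures are not required to have full support.

\begin{definition}[Locality, cf.\ {\cite[\S I.5]{BH}}]\label{d:local}
A Dirichlet form is \emph{strongly local} if $E(u,v)=0$ whenever $u,v\in\dom E$ and
$(u-c)v=0$ a.e.\ for some $c\in\R$. It is \emph{local} if this holds for $c=0$.
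\end{definition}

The next lemma reduces these properties to countably many identities.

\begin{lemma}\label{l:trunc}
Let $E$ be a Dirichlet form.
\begin{enumerate}[$(i)$]
\item For each $c\geq0$, the map $w\mapsto w\wedge c$ is continuous on $\dom E_1$.
\item $E$ is strongly local if and only if
\begin{equation}\label{eq:trunc}
E\big(w\wedge c,(w-c)^+\big)=0
\end{equation}
for $c\in\{0,1\}$ and all $w$ in a dense subset of $\dom E_1$. It is local if and
only if this holds for $c=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
$(i)$ Note first that
\begin{equation}\label{eq:strong}
w_n\to w\text{ in }L^2(\mu),\quad \limsup_nE(w_n)\leq E(w)<\infty
\quad\Longrightarrow\quad w_n\to w\text{ in }\dom E_1 .
\end{equation}
Indeed, $w_n\to w$ weakly in $\dom E_1$ by \eqref{eq:G}, and
$\limsup_nE_1(w_n)\leq E_1(w)$. Now put $a:=w\wedge c$ and $b:=(w-c)^+$. Checking
separately on $\{w\leq c\}$ and on $\{w>c\}$, we find
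\[
(w+h)\wedge c=(a+h)\wedge c+b-(b+h)^++h^+ .
\]
Let $h\to0$ in $\dom E_1$. Truncation does not increase $E$, so \eqref{eq:strong}
gives $(a+h)\wedge c\to a$, $(b+h)^+\to b$ and $h^+\to0$. Hence
$(w+h)\wedge c\to a$.

$(ii)$ Necessity is clear. Conversely, \eqref{eq:trunc} extends to all $w\in\dom E$
by $(i)$, and from $c=1$ to all $c>0$ by scaling. Let $(u-c)v=0$. Replacing $(u,c)$
by $(-u,-c)$ if necessary, and $v$ by $v^\pm$, we may assume $c\geq0$ and $v\geq0$.
Then \eqref{eq:trunc} at level $c$ for $w=u\wedge c+v$ reads $E(u\wedge c,v)=0$. At
level $0$ for $w=v-(u-c)^+$ it gives $E((u-c)^+,v)=0$. Adding these yields
$E(u,v)=0$.
\end{proof}

\subsection{Direct integrals of Dirichlet forms}

Let $(Z,\cZ,\nu)$ be $\sigma$-finite. A \emph{pseudo-disintegration} of $\mu$ over
$\nu$ is a family of non-zero measures $\mu_\zeta$ on $\cX$ such that, for all
$A\in\cX$, the map $\zeta\mapsto\mu_\zeta A$ is $\nu$-measurable with integral
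$\mu A$. Then $\int f\dd\mu=\iint f\dd\mu_\zeta\dd\nu(\zeta)$ for non-negative or
integrable $f$. In particular, two representatives of a $\mu$-class agree
$\mu_\zeta$-a.e.\ for a.e.\ $\zeta$. Objects indexed by $\zeta$ need only be
defined for a.e.\ $\zeta$.

\begin{definition}[Direct integrals]\label{d:dirint}
Let $K$ and $K_\zeta$ be Hilbert spaces of $\mu$-classes and of $\mu_\zeta$-classes
of functions, respectively. We write $K=\int_Z^\oplus K_\zeta\dd\nu(\zeta)$ if
\begin{enumerate}[$(a)$]
\item each $u\in K$ lies in $K_\zeta$ for a.e.\ $\zeta$, and
$\zeta\mapsto\|u\|_{K_\zeta}^2$ is $\nu$-measurable with integral $\|u\|_K^2$;
\item some sequence $(e_n)_n$ in $K$ is total in $K_\zeta$ for a.e.\ $\zeta$;
\item for every field $\zeta\mapsto v_\zeta\in K_\zeta$ such that all the maps
$\zeta\mapsto\ip{v_\zeta}{e_n}_{K_\zeta}$ are $\nu$-measurable and
$\int\|v_\zeta\|_{K_\zeta}^2\dd\nu(\zeta)<\infty$, there is $u\in K$ with
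$u=v_\zeta$ in $K_\zeta$ for a.e.\ $\zeta$.
\end{enumerate}
For closed forms $E$ on $L^2(\mu)$ and $E_\zeta$ on $L^2(\mu_\zeta)$, we write
$E=\int_Z^\oplus E_\zeta\dd\nu(\zeta)$ if both
\[
L^2(\mu)=\int_Z^\oplus L^2(\mu_\zeta)\dd\nu(\zeta)
\qquad\text{and}\qquad
\dom E_1=\int_Z^\oplus\dom{E_\zeta}_1\dd\nu(\zeta).
\]
\end{definition}

The fields in $(c)$, taken modulo equality a.e., form a Hilbert space. It is the
usual direct integral with fundamental sequence $(e_n)_n$ \cite[\S II.1]{Dix}.
Conditions $(a)$ and $(b)$ embed $K$ isometrically in it, and $(c)$ says that the
embedding is onto. So Definition~\ref{d:dirint} spells out the two identities in
the theorem of \cite{DS}.

\begin{lemma}[Passage to the fibres]\label{l:fibre}
Assume $(a)$ and $(b)$.
\begin{enumerate}[$(i)$]
\item If $u_n\to u$ in $K$, then some subsequence, independent of $\zeta$,
converges to $u$ in $K_\zeta$ for a.e.\ $\zeta$. The same holds for $L^1(\mu)$ and
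$L^1(\mu_\zeta)$.
\item If a set $\cC$ of Borel functions is dense in $K$, then $\cC\cap K_\zeta$ is
dense in $K_\zeta$ for a.e.\ $\zeta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Pass to a subsequence with $\sum_n\|u_n-u\|_K^2<\infty$. Then
$\sum_n\|u_n-u\|_{K_\zeta}^2$ is $\nu$-integrable, hence finite a.e. For $L^1$,
omit the squares. For $(ii)$, approximate each of the countably many rational
linear combinations of the $e_n$ by a sequence in $\cC$, and apply $(i)$.
\end{proof}

\section{Ergodic decomposition}

Let $E$ be a Dirichlet form on $L^2(\mu)$ with resolvent $G$. Fix a Borel function
$\varphi\colon X\to(0,\infty)$, with $\varphi\equiv1$ if $\mu$ is finite and
$\int\varphi\dd\mu=1$ otherwise. Then $m:=\varphi\mu$ is a finite measure
equivalent to $\mu$.

Fix also a countable algebra $\cA$ generating $\cX$, and let $\cU$ be the countable
set of rational linear combinations of the functions $\sqrt\varphi\,\one_C$,
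$C\in\cA$. For any measure $\lambda$ on $\cX$, multiplication by $\sqrt\varphi$
maps $L^2(\varphi\lambda)$ unitarily onto $L^2(\lambda)$. Therefore
\begin{equation}\label{eq:U}
\cU\text{ is dense in }L^2(\lambda)\text{ whenever }
\textstyle\int\varphi\dd\lambda<\infty .
\end{equation}

\subsection{The algebra of invariant sets}\label{ss:algebra}

From now on $Z:=\{0,1\}^\N$, with its Borel $\sigma$-algebra $\cZ$. Bounded
functions act on $L^2(\mu)$ by multiplication.

\begin{lemma}\label{l:s}
There is a Borel map $s\colon X\to Z$ such that a bounded Borel function commutes
with $G$ if and only if it equals $\beta\circ s$ a.e.\ for some bounded Borel
$\beta\colon Z\to\R$.
\end{lemma}

\begin{proof}
The bounded Borel functions commuting with $G$ form a unital algebra $\mathscr M$,
closed under bounded pointwise limits of sequences. Hence the invariant sets form a
$\sigma$-algebra $\cX_0$, and $\mathscr M$ contains all bounded $\cX_0$-measurable
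functions. Conversely, if $b\in\mathscr M$, then $\mathscr M$ contains the
polynomials in $b$, hence the continuous functions of $b$, hence each
$\one_{\{b>t\}}$. So $b$ is $\cX_0$-measurable.

Since $L^1(m)$ is separable, there is a sequence $(A_n)_n$ dense in $\cX_0$ for the
pseudo-distance $m(A\triangle A')$. Put $s:=(\one_{A_n})_n$. Then
$\sigma(s)\subset\cX_0$, and each $A\in\cX_0$ agrees a.e.\ with
$\liminf_kA_{n_k}\in\sigma(s)$ for suitable indices $n_k$. Thus each
$b\in\mathscr M$ agrees a.e.\ with a bounded $\sigma(s)$-measurable function, that
is, with some $\beta\circ s$.
\end{proof}

\begin{remark}
It matters that $s$ records only countably many invariant sets. If $\mu$ has no
atoms, then every singleton is invariant, and the quotient of $X$ by all of $\cX_0$
is $X$ itself.
\end{remark}

Put $\nu:=s_\sharp m$. We apply the disintegration theorem for a finite measure and
a Borel map between standard Borel spaces \cite[(17.35)]{Kec}. It gives probability
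measures $m_\zeta$ on $X$ such that $\zeta\mapsto m_\zeta A$ is Borel with
$\nu$-integral $mA$ for all $A\in\cX$, and $m_\zeta(s^{-1}(\zeta))=1$ for
a.e.\ $\zeta$. Define
\[
\mu_\zeta:=\varphi^{-1}m_\zeta .
\]
This is a pseudo-disintegration of $\mu$ over $\nu$, and $\mu_\zeta$ is concentrated
on $s^{-1}(\zeta)$ for a.e.\ $\zeta$. Hence, for non-negative or integrable $f$,
\begin{equation}\label{eq:dis}
\int_{s^{-1}(B)}f\dd\mu=\int_B\int_Xf\dd\mu_\zeta\dd\nu(\zeta),\qquad B\in\cZ .
\end{equation}
By \eqref{eq:dis} and \eqref{eq:U}, the spaces $L^2(\mu)$ and $L^2(\mu_\zeta)$
satisfy $(a)$ and $(b)$ of Definition~\ref{d:dirint}, with $(e_n)_n$ an enumeration
of $\cU$.

\subsection{Ergodic decomposition of forms: measurable case}\label{ss:measurable}

\begin{theorem}[Ergodic decomposition: measurable case]\label{t:meas}
There are irreducible Dirichlet forms $E_\zeta$ on $L^2(\mu_\zeta)$ with
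$E=\int_Z^\oplus E_\zeta\dd\nu(\zeta)$. If $E$ is local, or strongly local, then so
is $E_\zeta$ for a.e.\ $\zeta$.
\end{theorem}

\begin{proof}
For $B\in\cZ$ write $\chi_B:=\one_B\circ s$. This function commutes with $G$.

\medskip\noindent\emph{1. Resolvents.}
Fix a representative of $Gf$ for each $f\in\cU$. Since $G$ is self-adjoint,
$0\leq G\leq1$ and $\chi_BG=G\chi_B$, the measure $\lambda=\chi_B\mu$ satisfies
\[
\int(Gf)^2\dd\lambda\leq\int f^2\dd\lambda,\qquad
\int f\,Gg\dd\lambda=\int g\,Gf\dd\lambda,\qquad
\int f\,Gf\dd\lambda\geq0
\]
for all $f,g\in\cU$. As $B$ is arbitrary and $\cU$ is countable, \eqref{eq:dis}
shows that $\lambda=\mu_\zeta$ satisfies all these relations for a.e.\ $\zeta$. The
countably many identities expressing the $\mathbb Q$-linearity of $G$ on $\cU$ also
hold $\mu_\zeta$-a.e.\ for a.e.\ $\zeta$. For such $\zeta$, the map $f\mapsto Gf$ on
$\cU$ respects $\mu_\zeta$-classes and extends by continuity to a self-adjoint
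operator $G_\zeta$ on $L^2(\mu_\zeta)$ with $0\leq G_\zeta\leq1$.

Given $f\in L^2(\mu)$, choose $f_n\in\cU$ with $f_n\to f$, so that $Gf_n\to Gf$.
Lemma~\ref{l:fibre}$(i)$ then yields
\begin{equation}\label{eq:Gz}
Gf=G_\zeta f\quad\mu_\zeta\text{-a.e.},\qquad\text{for a.e.\ }\zeta,
\end{equation}
where the negligible set of indices may depend on $f$.

The set $G\cU$ is dense in $L^2(\mu)$. By Lemma~\ref{l:fibre}$(ii)$, $G_\zeta$ has
dense range for a.e.\ $\zeta$, and it is then injective. We define $E_\zeta$ as the
closed form on $L^2(\mu_\zeta)$ with resolvent $G_\zeta$. The countable
$\mathbb Q$-linear space $G\cU=G_\zeta\cU$ is dense in $\dom{E_\zeta}_1$ by
\eqref{eq:G}.

\medskip\noindent\emph{2. Direct integral.}
Let $u\in L^2(\mu)$. Iterating \eqref{eq:Gz}, for a.e.\ $\zeta$ we have
$(1-G)^nu=(1-G_\zeta)^nu$ in $L^2(\mu_\zeta)$ for all $n$. By \eqref{eq:series},
\eqref{eq:dis} and monotone convergence, $\zeta\mapsto E_\zeta(u)$ is
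$\nu$-measurable and
\begin{equation}\label{eq:Ez}
E(\chi_Bu)=\sum_{n\geq1}\int_{s^{-1}(B)}u\,(1-G)^nu\dd\mu
=\int_BE_\zeta(u)\dd\nu(\zeta),\qquad B\in\cZ .
\end{equation}
Taking $B=Z$ proves $(a)$ for $\dom E_1$, and $(b)$ holds with $(e_n)_n$ an
enumeration of $G\cU$. Moreover, \eqref{eq:Ez} shows that
$\chi_B\dom E\subset\dom E$.

To prove $(c)$, let $K$ be $L^2(\mu)$ or $\dom E_1$. By $(a)$, $K$ is a closed
subspace of the Hilbert space of fields, and it contains every $\chi_Be_n$. A field
$v$ orthogonal to $K$ thus satisfies
$\int_B\ip{v_\zeta}{e_n}_{K_\zeta}\dd\nu(\zeta)=0$ for all $B$ and $n$, so $v=0$ by
$(b)$. Hence $E=\int_Z^\oplus E_\zeta\dd\nu(\zeta)$. Note that the two notions of
measurability agree for fields $v_\zeta\in\dom{E_\zeta}$, because
$(E_\zeta)_1(v_\zeta,Gf)=\int v_\zeta f\dd\mu_\zeta$ for $f\in\cU$.

\medskip\noindent\emph{3. Markov property and locality.}
If $\Phi(0)=0$, then $\Phi\circ(\chi_Bw)=\chi_B\,(\Phi\circ w)$. So \eqref{eq:Ez}
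and the Markov property of $E$, applied to $\chi_Bw$, give
\[
\int_BE_\zeta(w^+\wedge1)\dd\nu(\zeta)\leq\int_BE_\zeta(w)\dd\nu(\zeta)<\infty,
\qquad B\in\cZ,\ w\in G\cU .
\]
Hence, for a.e.\ $\zeta$, we have $E_\zeta(w^+\wedge1)\leq E_\zeta(w)$ for all
$w\in G\cU$. This extends to $\dom{E_\zeta}$ by density and lower semicontinuity, so
$E_\zeta$ is a Dirichlet form.

Let $E$ be strongly local. Polarizing \eqref{eq:Ez} and applying \eqref{eq:trunc}
to $\chi_Bw$, we get
\[
\int_BE_\zeta\big(w\wedge c,(w-c)^+\big)\dd\nu(\zeta)=0,
\qquad B\in\cZ,\ w\in G\cU,\ c\in\{0,1\}.
\]
For a.e.\ $\zeta$ all these integrands vanish, and $E_\zeta$ is strongly local by
Lemma~\ref{l:trunc}$(ii)$. For locality, use only $c=0$.

\medskip\noindent\emph{4. Irreducibility.}
Consider the subspace
\[
W:=\operatorname{span}\{f\,Gg-g\,Gf:\ f,g\in L^2(\mu)\}\subset L^1(\mu),
\]
and define $W_\zeta\subset L^1(\mu_\zeta)$ from $G_\zeta$ in the same way. For a
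bounded Borel function $b$,
\[
\int b\,(f\,Gg-g\,Gf)\dd\mu=\ip{G(bf)-b\,Gf}g .
\]
Thus $b$ annihilates $W$ if and only if it commutes with $G$, and likewise for
$W_\zeta$ and $G_\zeta$.

For $C\in\cA$ define $w_C\in L^1(\mu)$ by
\[
w_C(x):=\big(\one_C(x)-m_{s(x)}C\big)\,\varphi(x).
\]
For a.e.\ $\zeta$ we have $w_C=(\one_C-m_\zeta C)\varphi$ $\mu_\zeta$-a.e., and so
$\int w_C\dd\mu_\zeta=0$. Hence $w_C$ is annihilated by every bounded function
$\beta\circ s$. By Lemma~\ref{l:s}, it is annihilated by every element of
$L^\infty(\mu)=L^1(\mu)^*$ which annihilates $W$. By the Hahn--Banach Theorem,
$w_C$ is the $L^1(\mu)$-limit of a sequence in $W$.

By \eqref{eq:Gz}, all terms of this sequence lie in $W_\zeta$ for a.e.\ $\zeta$.
Since $\cA$ is countable, Lemma~\ref{l:fibre}$(i)$ provides one negligible set of
indices outside which
\[
(\one_C-m_\zeta C)\,\varphi\ \text{ lies in the $L^1(\mu_\zeta)$-closure of }
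W_\zeta\qquad\text{for all }C\in\cA .
\]
Fix such a $\zeta$, and let $A$ be any $E_\zeta$-invariant set. Then $\one_A$
annihilates $W_\zeta$, so that
\[
m_\zeta(A\cap C)=m_\zeta A\cdot m_\zeta C
\]
for all $C\in\cA$, and hence for all $C\in\cX$. The choice $C=A$ gives
$m_\zeta A\in\{0,1\}$. Since $m_\zeta$ and $\mu_\zeta$ are equivalent, $E_\zeta$ is
irreducible.
\end{proof}

\subsection{Ergodic decomposition of forms: quasi-regular case}\label{ss:qr}

\begin{theorem}[Ergodic decomposition: topological properties]\label{t:top}
Let $(X,\tau)$ be metrizable Luzin and let $\mu$ be Radon. Then $\mu_\zeta$ is Radon
for a.e.\ $\zeta$. If $E$ is quasi-regular, or regular, then so is $E_\zeta$ for
a.e.\ $\zeta$.
\end{theorem}

\begin{proof}
Cover $X$ by countably many open sets of finite $\mu$-measure. For a.e.\ $\zeta$
they all have finite $\mu_\zeta$-measure, so $\mu_\zeta$ is locally finite, hence
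Radon.

\smallskip
\emph{Claim: each $E$-nest $(F_k)_k$ is an $E_\zeta$-nest for a.e.\ $\zeta$.}
This is Lemma~\ref{l:fibre}$(ii)$ for $K=\dom E_1$, with $\cC$ the set of Borel
functions in $\dom E$ which vanish identically outside some $F_k$.

\smallskip
In particular, $F:=\bigcup_kF_k$ is conegligible for $\mu$ and for
a.e.\ $\mu_\zeta$. A function $f$ which is continuous on each $F_k$ agrees on $F$
with the Borel function $\one_Ff$. We may therefore use quasi-continuous versions
in place of Borel representatives.

Let $E$ be quasi-regular. Since $\dom E_1$ is separable, the dense set in
(\textsc{qr}2) may be taken countable. Then (\textsc{qr}1)--(\textsc{qr}3) involve
only countably many functions and countably many nests: the compact nest, one nest
for each function, and one for the exceptional set. For a.e.\ $\zeta$, all these
nests are $E_\zeta$-nests by the Claim, all these functions lie in $\dom{E_\zeta}$,
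and those in (\textsc{qr}2) are dense in $\dom{E_\zeta}_1$ by
Lemma~\ref{l:fibre}$(ii)$. The same data thus verify
(\textsc{qr}1)--(\textsc{qr}3) for $E_\zeta$.

If $E$ is regular, choose a countable subset of $\dom E\cap C_0(X)$ which is dense
in both of the separable spaces $\dom E_1$ and $C_0(X)$. For a.e.\ $\zeta$ it is
contained in $\dom{E_\zeta}_1$, and it is dense there by Lemma~\ref{l:fibre}$(ii)$.
\end{proof}

\subsection{Projective uniqueness}\label{ss:unique}

We compare the decomposition just constructed with an arbitrary one.

\begin{theorem}[Ergodic decomposition: uniqueness]\label{t:unique}
Let $(\mu'_\eta)_\eta$ be a pseudo-disintegration of $\mu$ over a $\sigma$-finite
space $(Z',\cZ',\nu')$, and let $E=\int_{Z'}^\oplus E'_\eta\dd\nu'(\eta)$ with
irreducible Dirichlet forms $E'_\eta$ on $L^2(\mu'_\eta)$. Then there are
$\nu'$-measurable maps $\theta\colon Z'\to Z$ and $\kappa\colon Z'\to(0,\infty)$ such
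that $\theta_\sharp(\kappa\nu')=\nu$, each set in $\cZ'$ agrees a.e.\ with
$\theta^{-1}(B)$ for some $B\in\cZ$, and
\[
\mu'_\eta=\kappa(\eta)\,\mu_{\theta(\eta)},\qquad
E'_\eta=\kappa(\eta)\,E_{\theta(\eta)}\qquad\text{for a.e.\ }\eta .
\]
Furthermore:
\begin{enumerate}[$(i)$]
\item if $Z'$ is standard Borel, then $\theta$ restricts to a Borel isomorphism
between conegligible sets;
\item if $(Z',\cZ')=(Z,\cZ)$ and a.e.\ $\mu'_\eta$ is concentrated on
$s^{-1}(\eta)$, then $\theta=\mathrm{id}$ a.e., the measures $\nu$ and $\nu'$ are
equivalent, and $\kappa=\mathrm d\nu/\mathrm d\nu'$;
\item if $\mu$ is finite and the $\mu'_\eta$ are probability measures, then
$\kappa=1$.
\end{enumerate}
\end{theorem}

\begin{proof}
Put $\kappa(\eta):=\int\varphi\dd\mu'_\eta$. For a.e.\ $\eta$ this number lies in
$(0,\infty)$, and then $\cU$ is dense in $L^2(\mu'_\eta)$ by \eqref{eq:U}. Let
$G'_\eta$ be the resolvent of $E'_\eta$.

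\medskip\noindent\emph{1. Resolvents.}
Let $(e_n)_n\subset\dom E$ be as in Definition~\ref{d:dirint}$(b)$ for the spaces
$\dom{E'_\eta}_1$, and let $B'\in\cZ'$. By $(c)$, the field
$\eta\mapsto\one_{B'}(\eta)e_n$ is represented by some $v\in\dom E$. For this $v$
and $f\in L^2(\mu)$, \eqref{eq:G} reads
\[
\int_{B'}(E'_\eta)_1(Gf,e_n)\dd\nu'(\eta)
=\int_{B'}\int_Xf e_n\dd\mu'_\eta\dd\nu'(\eta).
\]
So the integrands agree a.e. Since $(e_n)_n$ is total, it follows that
\begin{equation}\label{eq:Gprime}
Gf=G'_\eta f\quad\mu'_\eta\text{-a.e.},\qquad\text{for a.e.\ }\eta .
\end{equation}

\noindent\emph{2. Indices.}
Each coordinate $\one_{A_n}$ of $s$ commutes with $G$. Apply \eqref{eq:Gprime} to
$f$ and $\one_{A_n}f$ for $f\in\cU$. We find that, for a.e.\ $\eta$, all the $A_n$
are $E'_\eta$-invariant, hence $\mu'_\eta$-negligible or conegligible. Thus $s$
equals a constant $\theta(\eta)$ $\mu'_\eta$-a.e. The map $\theta$ is
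$\nu'$-measurable, since its $n$-th coordinate is the indicator of
$\{\eta:\mu'_\eta A_n>0\}$.

Given $B'\in\cZ'$, let $u\in L^2(\mu)$ represent the field
$\eta\mapsto\one_{B'}(\eta)\sqrt\varphi$, and put $A:=\{u\neq0\}$. For a.e.\ $\eta$,
the function $\one_A$ equals the constant $\one_{B'}(\eta)$ $\mu'_\eta$-a.e., and so
commutes with $G'_\eta$. By \eqref{eq:Gprime} it commutes with $G$. By
Lemma~\ref{l:s}, $\one_A=\one_B\circ s$ $\mu$-a.e.\ for some $B\in\cZ$. Therefore
$\one_{B'}=\one_B\circ\theta$ $\nu'$-a.e.

\medskip\noindent\emph{3. Measures and forms.}
For $B\in\cZ$ and $C\in\cA$,
\[
\int_{\theta^{-1}(B)}(\varphi\mu'_\eta)C\dd\nu'(\eta)
=m\big(C\cap s^{-1}(B)\big)=\int_Bm_\zeta C\dd\nu(\zeta).
\]
Taking $C=X$ gives $\theta_\sharp(\kappa\nu')=\nu$. So the right-hand side equals
$\int_{\theta^{-1}(B)}\kappa(\eta)\,m_{\theta(\eta)}C\dd\nu'(\eta)$. The sets
$\theta^{-1}(B)$ exhaust $\cZ'$ up to negligible sets, and $\cA$ is a countable
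generating algebra. Hence $\varphi\mu'_\eta=\kappa(\eta)m_{\theta(\eta)}$, that is,
$\mu'_\eta=\kappa(\eta)\mu_{\theta(\eta)}$, for a.e.\ $\eta$.

Preimages under $\theta$ of $\nu$-negligible sets are $\nu'$-negligible. So, by
\eqref{eq:Gz} and \eqref{eq:Gprime}, for a.e.\ $\eta$ the operators $G'_\eta$ and
$G_{\theta(\eta)}$ agree on $\cU$, and thus coincide. Now \eqref{eq:series} gives
$E'_\eta=\kappa(\eta)E_{\theta(\eta)}$.

\smallskip
For $(i)$, apply Step~2 to a countable family of sets $B'$ separating the points of
$Z'$. It shows that $\theta$ is injective on a conegligible Borel set, on which we
may also take it to be Borel. An injective Borel map between standard Borel spaces
is an isomorphism onto a Borel set \cite[(15.2)]{Kec}, and this image is
conegligible because $\theta_\sharp(\kappa\nu')=\nu$. Assertions $(ii)$ and $(iii)$
follow from the definitions of $\theta$ and $\kappa$; recall that $\varphi\equiv1$
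when $\mu$ is finite.
\end{proof}

Theorems~\ref{t:meas}, \ref{t:top} and~\ref{t:unique} together prove the Theorem in
the Introduction.

\section{Appendix}

Write $\supp[v]$ for the support of the measure $|v|\mu$. We compare
Definition~\ref{d:local} with the condition used in \cite[\S2.4]{DS}:
\begin{equation}\label{eq:N}\tag{N}
E(u,v)=0\ \text{ if $u,v\in\dom E$ and $u$ is a.e.\ constant on a neighbourhood
of }\supp[v].
\end{equation}
The following facts are known, cf.\ \cite[Rmk.~I.5.1.5]{BH} and \cite{Schm}.

\begin{proposition}\label{p:nbhd}
Let $E$ be a Dirichlet form.
\begin{enumerate}[$(i)$]
\item If $E$ is strongly local, then it satisfies \eqref{eq:N}.
\item If $E$ is regular and satisfies \eqref{eq:N}, then it is strongly local.
\item If $E$ is quasi-regular and satisfies \eqref{eq:N}, then it is local.
\end{enumerate}
\end{proposition}

\begin{proof}
$(i)$ Since $X$ is second countable, $v=0$ a.e.\ outside $\supp[v]$.

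$(ii)$ Let $w\in\dom E$ be continuous, $c\geq0$ and $\varepsilon>0$. The function
$w\wedge c$ is constant on the open set $\{w>c\}$, which contains
$\supp[(w-c-\varepsilon)^+]$. So $E(w\wedge c,(w-c-\varepsilon)^+)=0$. Letting
$\varepsilon\downarrow0$ and using \eqref{eq:strong}, we obtain \eqref{eq:trunc} on a
dense set, and Lemma~\ref{l:trunc}$(ii)$ applies.

$(iii)$ Let $w\in\dom E$ be continuous on each member of a nest $(F_k)_k$, and let
$\varepsilon>0$. Choose $u_n\to|w|$ in $\dom E_1$ with $u_n=0$ outside $F_{k_n}$.
The functions $u_n^+\wedge w^-$ and $u_n^+\wedge(w-\varepsilon)^+$ are supported in
the disjoint closed sets $F_{k_n}\cap\{w\leq0\}$ and
$F_{k_n}\cap\{w\geq\varepsilon\}$, so they are $E$-orthogonal by \eqref{eq:N}.
Lattice operations are continuous by Lemma~\ref{l:trunc}$(i)$. Letting $n\to\infty$
and then $\varepsilon\downarrow0$ gives $E(w^-,w^+)=0$, and
Lemma~\ref{l:trunc}$(ii)$ applies again.
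\end{proof}

Definition~\ref{d:local} does not involve the topology. By $(i)$ and $(ii)$, a
quasi-regular form is therefore strongly local exactly when a regular form
quasi-homeomorphic to it satisfies \eqref{eq:N}. Condition \eqref{eq:N} in the
original topology is weaker, and it need not pass to the components.

\begin{example}[Killing not detected by neighbourhoods]\label{e:killing}
Let $\mu$ be the Lebesgue measure on $X=[0,1]$, and let $(q_n)_{n\geq1}$ enumerate
the rationals in $X$. Put $V(x):=\big(\sum_n2^{-n}|x-q_n|^{-1/2}\big)^2$, with
$V:=1$ on the negligible set where the series is infinite. Then $1\leq V<\infty$,
and $V$ is not integrable on any non-empty open set. Consider the Dirichlet form
$E(u):=\int Vu^2\dd\mu$ with domain $L^2(V\mu)$.

By dominated convergence, each increasing sequence of compact sets with
conegligible union is a nest. By Luzin's Theorem, every Borel function is then
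quasi-continuous. The indicators of the sets $[0,q_n]\cap\{V\leq k\}$ lie in
$\dom E$ and separate points, so $E$ is quasi-regular. It has the carr\'e du champ
$\Gamma(f,g)=\frac12Vfg$ in the sense of \cite[\S2.4]{DS}, that is,
\[
E(f,gh)+E(fh,g)-E(fg,h)=2\int h\,\Gamma(f,g)\dd\mu,
\qquad f,g,h\in\dom E\cap L^\infty(\mu).
\]
It also satisfies \eqref{eq:N}, since an element of $\dom E$ which is constant on a
non-empty open set must vanish there.

An ergodic decomposition over $(X,\mu)$ is given by the measures $\delta_x$ and the
forms $E_x(u)=V(x)u(x)^2$. None of these satisfies \eqref{eq:N}, because
$E_x(\one,\one)>0$. By Theorem~\ref{t:unique}, the same is true of almost every
component in any other ergodic decomposition of $E$.
\end{example}

\end{document}
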